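\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\vD}{v_\Delta}
\newcommand{\vd}{v_\delta}
\newcommand{\mpp}{m_{++}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{titlepage}
\begin{center}
{\Large\bf Bounding the right-handed scale with the electron mass in supersymmetric left-right models}

\vspace{2cm}

{\bf Abstract}
\end{center}

We derive an upper limit on the $W_R$ mass in renormalizable supersymmetric left-right models with spontaneously broken R-parity. Unlike the known limits, it survives when the Majorana Yukawa coupling tends to zero and the ratio $\tan\alpha$ of vacuum expectation values (VEVs) tends to one. A sum rule for the doubly charged Higgs mass forces the right-handed sneutrino VEV up to the $SU(2)_R$ breaking scale. Gauge invariance then implies that one charged fermion becomes light as this scale grows, whatever the Yukawa couplings are. Since no charged fermion is lighter than the electron, $m_{W_R}$ cannot exceed $2(g_R/g_L)(m_W/m_e)$ times an explicit combination of scalar and higgsino mass parameters. This is about $10^9$ GeV if these parameters are in the TeV range. The result holds at tree level for general complex flavor structure, and explicit global minima show that its coefficient is optimal. The sum rule also improves the known limit on $m_{W_R}^2\cos2\alpha$ by a factor of ten for $\tan\alpha<1$.

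\vfill
\end{titlepage}

\setcounter{page}{2}

Supersymmetry protects the weak scale, but its minimal version gives up a property of the Standard Model: gauge invariance no longer forbids renormalizable violation of baryon and lepton number. R-parity has to be postulated instead. The postulate becomes a consequence of gauge invariance when $B-L$ is gauged \cite{auto}. This happens in the supersymmetric left-right (SUSYLR) models, which are based on $SU(2)_L\times SU(2)_R\times U(1)_{B-L}$ and use Higgs triplets to generate Majorana neutrino masses. A basic question about these models is how high the $SU(2)_R$ breaking scale can be.

Kuchimanchi and Mohapatra found that a tree-level ground state of the minimal model which breaks $SU(2)_R$ and conserves electric charge must break R-parity through a right-handed sneutrino VEV $\sigma_R$ \cite{km1}. From this they obtained $m_{W_R}\lesssim gM_{SUSY}/h$, where $h$ is the Majorana Yukawa coupling \cite{km2}. A later numerical study of the neutral potential supported a limit of this kind \cite{cgmz}. Huitu, Pandita and Puolam\"aki derived from the squark masses a relation without Yukawa couplings \cite{hpp},
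\be
m_{W_R}^2|\cos2\alpha|\le4\tilde m^2 ,
\label{old}
\ee
where $\tilde m$ is the soft squark mass and $\tan\alpha=1$ corresponds to vanishing $D$-terms. Neither result excludes any value of $m_{W_R}$, since both are satisfied for $\tan\alpha\to1$ and $h\to0$. Much of the subsequent work has concerned R-parity conserving vacua, stabilized by extra triplets or non-renormalizable terms \cite{abs,cm} or by loops \cite{loop}.

In this letter we return to the tree-level setting of \cite{km2,hpp} and show that the remaining region is bounded. We first prove that $\sigma_R$ has to grow in proportion to $m_{W_R}$. We then prove that a large $\sigma_R$ makes a charged fermion light, so that the electron mass limits $m_{W_R}$. The mixing of charged leptons with winos and higgsinos in these vacua is known \cite{puo,cgmz}. There is also a left-handed analogue of our mechanism: when a sneutrino acts as a Higgs field, its charged lepton gets no mass from the superpotential \cite{fg}. To our knowledge, no limit on $m_{W_R}$ has been drawn from these facts.

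We start by fixing the notation. The model contains quark and lepton doublets, bidoublets $(H_{ua},H_{da})$, $SU(2)_R$ triplets $\Delta$, $\delta$ with $B-L=-2,+2$, and $SU(2)_L$ triplets $\Delta_L$, $\delta_L$ with the same charges. The numbers of generations and of bidoublets are arbitrary. In components the superpotential is
\begin{align}
W={}&h_{ij}\left(\Delta^0\nu^c_i\nu^c_j+\sqrt2\,\Delta^-\nu^c_ie^c_j+\Delta^{--}e^c_ie^c_j\right)
+\mu_R\left(\Delta^0\delta^0+\Delta^-\delta^++\Delta^{--}\delta^{++}\right)\nonumber\\
&+Y^a_{ij}\left[(\nu_iH^0_{ua}-e_iH^+_{ua})\nu^c_j-(\nu_iH^-_{da}-e_iH^0_{da})e^c_j\right]\nonumber\\
&+\mu_{ab}\left(H^0_{da}H^0_{ub}-H^-_{da}H^+_{ub}\right)+\dots ,
\label{W}
\end{align}
with $h$ and $\mu_{ab}$ symmetric. The dots stand for the quark couplings and for the terms $h_LL\delta_LL$ and $\mu_L\Delta_L\delta_L$. The soft terms are scalar masses, gaugino masses, and a holomorphic term for each term of $W$. Those corresponding to $h$, $Y^a$ and $\mu_R$ have coefficients $T_h$, $T^a$ and $B$. All couplings may be complex. Gauge singlets may also be present. In that case the $\mu$ terms and the bilinear soft terms denote effective values, which include the singlet VEVs and $F$-terms.

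We consider a stationary point of the potential that conserves charge and color, and write
\be
\langle\Delta^0\rangle=\vD,\quad\langle\delta^0\rangle=\vd,\quad
\langle\nu^c_i\rangle=\sigma_i,\quad\langle\nu_i\rangle=n_i,\quad
\langle H^0_{ua}\rangle=u_a,\quad\langle H^0_{da}\rangle=d_a ,
\ee
with $\sigma_R=|\sigma|$ and $v_R=|\vD|$. The $SU(2)_L$ triplets may have VEVs as well. With $F_i=\partial W/\partial\phi_i$ we define
\be
v^2=\sum_i2|T_{3L,i}|\,|\phi_i|^2,\qquad
\mu_H^2v^2=\sum_i2|T_{3L,i}|\,|F_i|^2 ,
\label{muH}
\ee
where the sums run over neutral fields. Thus $m_W^2=g_L^2v^2/2$, and $\mu_H$ is the effective $\mu$ parameter of electroweak breaking. In the minimal supersymmetric standard model it would equal $|\mu|$. We shall need
\be
F_{\Delta^0}=P+\mu_R\vd,\qquad F_\sigma=2\vD h\sigma+\eta,\qquad
F_{u_a}=\mu_{ab}d_b+n^TY^a\sigma ,
\ee
where $P=\sigma^Th\sigma$ and $\eta_j=n_iY^a_{ij}u_a$. The $D$-terms give a field $i$ the squared mass
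\be
{\cal D}_i=g_R^2D_RT_{3R,i}+g_{B-L}^2D_XX_i+g_L^2D_LT_{3L,i},
\ee
where $X=(B-L)/2$, $D_R=\sum_iT_{3R,i}|\phi_i|^2$, and similarly for $D_X$ and $D_L$. Up to terms of order $v^2$,
\begin{gather}
D_R=-D_X=\omega^2\equiv|\vD|^2-|\vd|^2-\tfrac12\sigma_R^2,\nonumber\\
m_{W_R}^2=g_R^2\left(|\vD|^2+|\vd|^2+\tfrac12\sigma_R^2\right),\qquad
m_{W_R}^2\cos2\alpha=g_R^2\omega^2 .
\end{gather}

We assume that no squark is tachyonic, and that the lighter doubly charged scalar of the $\Delta$, $\delta$ system has a tree-level mass $\mpp>0$. Let $M\ge v$ be an upper limit on the soft masses, trilinear couplings, $\mu$ terms and square roots of the bilinear soft terms of the non-singlet fields. We take the gauge couplings to be of order one and the Yukawa couplings to be at most of order one. The constants implied by $\lesssim$ and $O(\cdot)$ stay finite as any Yukawa coupling tends to zero. In this notation the squark argument behind (\ref{old}) gives $|\omega^2|\lesssim M^2$.

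We first examine the doubly charged scalars, whose mass matrix has also been studied in \cite{hpp,hm}. Their mass terms are
\begin{gather}
V_{++}={\cal Q}(\Delta^{--},\delta^{++})-(g_R^2D_R+g_{B-L}^2D_X)\left(|\Delta^{--}|^2-|\delta^{++}|^2\right),\nonumber\\
{\cal Q}(a,b)=(m_\Delta^2+|\mu_R|^2)|a|^2+(m_\delta^2+|\mu_R|^2)|b|^2+(Bab+{\rm h.c.}).
\end{gather}
We test them in the direction $(\vD,\vd)$, which is the pseudo-Goldstone direction identified for $\sigma=0$ in \cite{km2,cm}:
\be
\mpp^2\left(|\vD|^2+|\vd|^2\right)\le V_{++}(\vD,\vd).
\label{rayleigh}
\ee
The same expression ${\cal Q}(\vD,\vd)$ occurs in the potential of the neutral fields, and one minimization condition eliminates it. Rescale the VEVs as $\phi_i\to e^{q_i\tau}\phi_i$, with $q=-X$ for every field except $\delta$, for which we take $q=+1$. The trilinear soft terms, the bidoublet $F$-terms and the cross term in $|F_{\Delta^0}|^2$ do not change. The other terms transform according to
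\[
{\cal Q}\to e^{2\tau}{\cal Q},\quad P\to e^{-\tau}P,\quad F_\sigma\to e^{\tau/2}F_\sigma,\quad
F_i\to e^{-q_i\tau}F_i\quad(i=\nu,\Delta_L^0,\delta_L^0).
\]
The first-order change of a singlet $F$-term is accounted for by $B$. Therefore $dV/d\tau=0$ reads
\begin{align}
2{\cal Q}(\vD,\vd)={}&\sigma^\dagger m_{L^c}^2\sigma+2|P|^2-|F_\sigma|^2+E\nonumber\\
&-(g_R^2D_R-g_{B-L}^2D_X)\left(2|\vD|^2-2|\vd|^2+\tfrac12\sigma_R^2\right),
\end{align}
where
\be
E=\sum_{i=\nu,\Delta_L^0,\delta_L^0}2q_i\left[|F_i|^2-\phi_i^\dagger(m_i^2+{\cal D}_i)\phi_i\right]
=O\big((M^2+\mu_H^2)v^2\big).
\ee
Using $|\vD|^2-|\vd|^2=\omega^2+\sigma_R^2/2$ we arrive at the sum rule
\be
2V_{++}(\vD,\vd)=\hat m^2\sigma_R^2+2|P|^2-|F_\sigma|^2-4g_R^2D_R\,\omega^2+E,
\label{sumrule}
\ee
with
\be
\hat m^2=\bar m_{L}^2-\tfrac52g_R^2D_R+\tfrac12g_{B-L}^2D_X,\qquad
\bar m_{L}^2=\sigma^\dagger m_{L^c}^2\sigma/\sigma_R^2 .
\label{mhat}
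\ee

The two $F$-terms in (\ref{sumrule}) can be compared for any flavor structure. Write $F_\sigma=M_N\sigma^*+F_\perp$ with $\sigma^TF_\perp=0$, and put $\bar h=|P|/\sigma_R^2$. Then $M_N\sigma_R^2=2\vD P+\sigma^T\eta$, so that
\[
|F_\sigma|^2\ge4\bar h^2v_R^2\sigma_R^2-4\bar hv_R|\sigma^T\eta|+|F_\perp|^2 .
\]
Moreover $2|P|^2-4\bar h^2v_R^2\sigma_R^2=-4\bar h^2\sigma_R^2(|\vd|^2+\omega^2)$. With $k\equiv2\bar h|\vd|$, Eqs.~(\ref{rayleigh}) and (\ref{sumrule}) give, without any approximation,
\begin{gather}
2\mpp^2\left(|\vD|^2+|\vd|^2\right)+k^2\sigma_R^2+|F_\perp|^2\le\hat m^2\sigma_R^2+R,
\label{exact1}\\
R=-4\left(g_R^2D_R+\bar h^2\sigma_R^2\right)\omega^2+4\bar hv_R|\sigma^T\eta|+E .\nonumber
\end{gather}

This already strengthens (\ref{old}). Drop the weak scale terms, as in \cite{hpp}, and let $\tan\alpha\le1$, that is $\omega^2\ge0$. Then $R\le0$ and $2|\vD|^2\ge\sigma_R^2$. Hence (\ref{exact1}) requires $\sigma\ne0$ and $\mpp^2\le\hat m^2$, or
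\be
m_{W_R}^2\cos2\alpha\le\frac{2\,(\bar m_L^2-\mpp^2)}{5+g_{B-L}^2/g_R^2}\qquad(\tan\alpha\le1).
\label{cos}
\ee
For equal squark and slepton soft masses the right-hand side is below $\frac25\tilde m^2$, to be compared with $4\tilde m^2$. On the other side of $\tan\alpha=1$, the right-handed down squark entry in \cite{hpp} gives $\tilde m^2+(\frac12g_R^2+\frac16g_{B-L}^2)\omega^2\ge0$. It follows from (\ref{mhat}) that, for every $\tan\alpha$ and up to weak scale terms,
\be
\hat m^2\le\bar m_L^2+5\tilde m^2 .
\label{mhatbound}
\ee

We now turn to a heavy $W_R$, $m_{W_R}\gg M$, and keep track of the weak scale. Since $|\omega^2|\lesssim M^2$, we have $m_{W_R}^2=2g_R^2v_R^2+O(M^2)$ and $|\vd|,\sigma_R\lesssim v_R$. Directly from (\ref{W}) and (\ref{muH}),
\be
\mu_H\lesssim M+\sigma_R,\qquad|\eta|\lesssim v^2,\qquad
|\sigma^T\eta|\lesssim(M+\mu_H)v^2 .
\label{apriori}
\ee
The last estimate holds because $\sigma^T\eta=n^TF_\nu+O(v^3)$. Stationarity under a rescaling of $\sigma$ alone gives
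\begin{align}
|F_\sigma|^2+2|P|^2={}&\re F_\sigma^\dagger\eta-2\,\re\!\left(\mu_R^*\vd^*P+\vD\sigma^TT_h\sigma\right)\nonumber\\
&-\sigma^\dagger(m_{L^c}^2+{\cal D}_{\nu^c})\sigma+O\big((M+\mu_H)v^2\sigma_R\big),
\end{align}
and hence, by (\ref{apriori}),
\be
|F_\sigma|^2\lesssim v_R|\sigma^TT_h\sigma|+Mv_R|P|+M^2\sigma_R^2+M^4 .
\label{Fsigma}
\ee
In particular $|F_\sigma|^2\lesssim Mv_R^3$, so that $\bar h^2\sigma_R^2\le|h\sigma|^2\lesssim Mv_R$. Inserting these estimates in $R$ we find
\be
R=O(\varepsilon\,\mpp^2v_R^2),\qquad
\varepsilon\equiv\frac{M^2(M+\mu_H)}{\mpp^2\,v_R}.
\label{eps}
\ee
If $\varepsilon$ is not small, $v_R$ is already bounded by its definition. We therefore take $\varepsilon\ll1$. Then (\ref{exact1}) gives, up to a factor $1+O(\varepsilon)$,
\be
m_{W_R}\le g_R\,\sigma_R\,\frac{\hat m}{\mpp}.
\label{sigmabound}
\ee
R-parity is thus broken at the right-handed scale. This was observed in the scans of \cite{cgmz}, whereas the analytic argument of \cite{km2} required only $\sigma_R\gtrsim\min(M_{SUSY},v_R)$. The hierarchy $\sigma_R\ll v_R$ considered in \cite{hpp} is possible only if $\mpp\ll\hat m$.

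By (\ref{sigmabound}), $M^2/\sigma_R^2=O(\varepsilon)$. With $r^2\equiv2|\vd|^2/\sigma_R^2$ we then have $2v_R^2=\sigma_R^2(1+r^2)(1+O(\varepsilon))$, and (\ref{exact1}) becomes
\be
\mpp^2(1+2r^2)\big(1-O(\varepsilon)\big)+k^2\le\hat m^2 .
\label{ellipse}
\ee

We next consider the singly charged colorless fermions. Using the same symbols as for the superfields, their mass terms are
\begin{align}
-{\cal L}={}&\lambda_R^-\left[M_R\lambda_R^++g_R\left(\sigma^\dagger e^c+\sqrt2\,\vd^*\delta^++d^\dagger H_u^+\right)\right]\nonumber\\
&+\Delta^-\left[\sqrt2\,\sigma^The^c+\mu_R\delta^+-\sqrt2\,g_R\vD^*\lambda_R^+\right]
+e_iY^a_{ij}\left(d_ae^c_j-\sigma_jH^+_{ua}\right)\nonumber\\
&+H^-_{da}\left[g_Ru_a^*\lambda_R^+-\mu_{ab}H^+_{ub}-n^TY^ae^c\right]
+g_L\lambda_L^-\,u^\dagger H_u^++\dots+{\rm h.c.},
\label{fermions}
\end{align}
where $M_R$ is the $SU(2)_R$ gaugino mass and the omitted terms contain $\lambda_L^+$ or $\delta_L^+$. They define a square matrix ${\cal M}$ whose smallest singular value is the electron mass. Hence $m_e\le|{\cal M}\psi|/|\psi|$ for every nonzero vector $\psi$ of positively charged fermions.

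An $SU(2)_R$ rotation of the VEVs has $e^c\propto\sigma$ and $H_u^+\propto d$, and such a vector drops out of the term proportional to $e_i$ for all Yukawa matrices. We complete it with $\delta^+$ and $\lambda_R^+$, which do not couple to $e_i$. Let $S=\sigma_R^2+|d|^2$ and $\rho=M_R/g_R^2$, and choose
\begin{gather}
\psi:\quad e^c=c\,\sigma,\quad H_u^+=c\,d,\quad\delta^+=\sqrt2\,z,\quad\lambda_R^+=w/g_R,\quad\lambda_L^+=\delta_L^+=0,\nonumber\\
c=2\vD^*\vd^*+\rho\mu_R,\qquad z=-\vD^*S-\rho P,\qquad w=2\vd^*P-\mu_RS .
\label{psi}
\end{gather}
These coefficients satisfy
\[
cS+2\vd^*z+\rho w=0,\qquad cP+\mu_Rz-\vD^*w=0,
\]
so the $\lambda_R^-$ and $\Delta^-$ components of ${\cal M}\psi$ vanish too. Only the $H_d^-$ and $\lambda_L^-$ components remain:
\be
|{\cal M}\psi|^2=\sum_a|w\,u_a^*-c\,F_{u_a}|^2+g_L^2|c|^2|u^\dagger d|^2 .
\label{Mpsi}
\ee
Hypercharge invariance of $W$ gives $\sum_iT_{3L,i}\,\phi_iF_i=0$ for the neutral fields. Separating the $u_a$ from the other fields and applying the Schwarz inequality, we get
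\[
\Big|\sum_au_aF_{u_a}\Big|^2\le\left(v^2-|u|^2\right)\left(\mu_H^2v^2-|F_u|^2\right).
\]
The cross term in (\ref{Mpsi}) is therefore at most $|w|^2(v^2-|u|^2)+|c|^2(\mu_H^2v^2-|F_u|^2)$. Since also $|u^\dagger d|\le v^2/2$, we obtain the exact inequality
\be
m_e^2\le v^2\,\frac{\bar\mu^2|c|^2+|w|^2}{S|c|^2+2|z|^2},\qquad
\bar\mu^2\equiv\mu_H^2+\tfrac12m_W^2 .
\label{exact2}
\ee

For $\varepsilon\ll1$ we have $S=\sigma_R^2(1+O(\varepsilon))$ and
\[
|c|^2=4v_R^2|\vd|^2+O(M^2v_R^2),\qquad|z|=v_RS\big(1+O(\varepsilon)\big),\qquad|w|\le(|\mu_R|+k)S .
\]
The denominator in (\ref{exact2}) is then $4v_R^4\sigma_R^2(1+O(\varepsilon))$, and
\be
m_e^2m_{W_R}^2\le g_R^2v^2\left[\bar\mu^2\big(r^2+O(\varepsilon)\big)+\frac{(|\mu_R|+k)^2}{1+r^2}\right]\big(1+O(\varepsilon)\big).
\label{product}
\ee
The quantities $r$ and $k$, which contain the ratio of VEVs and the Majorana coupling, are exactly those limited by (\ref{ellipse}). Indeed,
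\[
\bar\mu^2r^2+\frac{(|\mu_R|+k)^2}{1+r^2}\le2|\mu_R|^2+2\max\left(1,\frac{\bar\mu^2}{4\mpp^2}\right)\left(k^2+2\mpp^2r^2\right).
\]
Combining (\ref{ellipse}) and (\ref{product}), we reach our main result,
\be
\boxed{\;m_{W_R}\le2\,\frac{g_R}{g_L}\,\frac{m_W}{m_e}
\left[|\mu_R|^2+\left(\hat m^2-\mpp^2\right)\max\left(1,\frac{\bar\mu^2}{4\mpp^2}\right)\right]^{1/2}\;}
\label{main}
\ee
It holds up to an overall factor $1+O(\varepsilon)$ and a shift of $\hat m^2$ by $O(\varepsilon\mpp^2)$. Here $|\mu_R|$ is the mass of the doubly charged higgsino, and $\hat m$ is limited by the sfermion soft masses through (\ref{mhatbound}).

As an example, take $g_R=g_L$, $\mpp\ge1$ TeV, and $|\mu_R|$, $\mu_H$, $\hat m\le2$ TeV. With $2m_W/m_e=3.15\times10^5$, Eq.~(\ref{main}) gives $m_{W_R}\le8.3\times10^8$ GeV. At this mass $\varepsilon\sim10^{-5}$ for $M$ of a few TeV. The limit of \cite{km2} remains numerically stronger if $\bar h\gg m_e/v$. The content of (\ref{main}) is that lowering $\bar h$ further does not allow a heavier $W_R$.

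It remains to check that a large $Y^a\sigma$ cannot evade the bound by making $\mu_H$ large. The argument uses only $m_{W_R}\gg M$, and not $\varepsilon\ll1$. If $\sigma_R\lesssim M$, then $\mu_H\lesssim M$ by (\ref{apriori}), so let $\sigma_R\gtrsim M$. Rescale all $SU(2)_L$ doublets by $e^\tau$ and $\Delta_L$ by $e^{2\tau}$. The doublet $F$-terms scale as $e^\tau$, and $\eta$ and $F_{\delta_L}$ as $e^{2\tau}$, while $F_{\Delta_L}=O(Mv)$ is unchanged. Stationarity gives
\be
\mu_H^2v^2=-2\,\re\!\left(M_N^*\,\sigma^T\eta+F_\perp^\dagger\eta+u_a\,n^TT^a\sigma\right)+O(M^2v^2).
\label{muHeq}
\ee

Consider first the usual case of aligned soft terms: $T_h=Ah$ and $T^a=A_aY^a$ with $|A|,|A_a|\le M$, and a sneutrino VEV along a Majorana mass eigenstate, $h\sigma\propto\sigma^*$. This includes the one-generation analysis of \cite{km2}. Eq.~(\ref{Fsigma}) now gives $|M_N|^2\lesssim M|M_N|+M^2$, that is $|M_N|\lesssim M$, which is the limit found there. Furthermore $|F_\perp|\lesssim v^2$, and the last term in the parentheses of (\ref{muHeq}) equals $\sum_aA_au_a(F_{u_a}-\mu_{ab}d_b)$. Thus $\mu_H^2\lesssim M(M+\mu_H)$, and $\mu_H\lesssim M$.

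Without any alignment, (\ref{Fsigma}) gives $|M_N|^2\lesssim Mv_R$, while (\ref{exact1}) and (\ref{eps}) give $|F_\perp|\lesssim Mv_R$. Then $\mu_H^2\lesssim\sqrt{Mv_R}\,(M+\mu_H)+Mv_R$, and $\mu_H\lesssim\sqrt{Mv_R}$. Inserting the two estimates in (\ref{main}), we find
\be
m_{W_R}\lesssim\frac{m_W}{m_e}\,\frac{M^2}{\mpp}\quad\mbox{(aligned)},\qquad
m_{W_R}\lesssim\left(\frac{m_W}{m_e}\right)^2\frac{M^3}{\mpp^2}\quad\mbox{(general)}.
\label{orders}
\ee
In both cases $\varepsilon\lesssim(m_e/m_W)(M/\mpp)$ at and above the limit, so the expansion is justified whenever this ratio is small. The first limit in (\ref{orders}) can be exceeded only if $\mu_H\gg M$. By (\ref{muHeq}), this means that the induced slepton-Higgs bilinear terms lie far above the supersymmetry breaking scale.

Finally we show that (\ref{main}) cannot be improved by requiring the vacuum to be a global minimum. We use soft terms for which the potential is a sum of squares, a form familiar from minimal supergravity \cite{sugra}:
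\be
V=\sum_i|F_i+a_i\phi_i^*|^2+V_D ,
\label{squares}
\ee
with a real constant $a_i$ for each gauge multiplet. Expanding the squares gives ordinary soft masses and aligned holomorphic soft terms. Take three generations, two bidoublets, a mass $m\gg m_W$ and a number $0<t<1$. Choose $h$ diagonal and
\begin{gather}
h_{11}=\frac{m}{2v_R},\quad\mu_R=-tm,\quad\mu_{12}=-2m,\quad\mu_{11}=\mu_{22}=0,\nonumber\\
Y^1={\rm diag}(f_1,f_2,f_3),\quad Y^2=0,\nonumber\\
a_{L^c}=-m,\quad a_\delta=m,\quad a_\Delta=-(1-2t^2)m,\quad a_{\rm bidoublets}=2m ,
\end{gather}
with $a_i=m$ for the remaining fields. Let the only nonzero VEVs be
\be
\vD=v_R,\quad\vd=tv_R,\quad\sigma_1=\sqrt{2(1-t^2)}\,v_R,\quad u_2=d_1=v/\sqrt2 .
\label{point}
\ee
All $D$-terms vanish, and the nonzero $F$-terms are
\[
F_{\sigma_1}=m\sigma_1,\quad F_{\delta^0}=-m\vd,\quad F_{\Delta^0}=(1-2t^2)m\vD,\quad
F_{u_2}=F_{d_1}=-\sqrt2\,mv .
\]
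Every square in (\ref{squares}) is zero. The point (\ref{point}) is therefore a global minimum with respect to all scalar fields, including the charged and colored ones. It has $\hat m=m$, $\mu_H=2m$ and
\[
V_{++}=m^2\left|(1-2t^2)\Delta^{--}+t\,\delta^{++*}\right|^2+m^2\left|\delta^{++*}-t\,\Delta^{--}\right|^2 ,
\]
from which $\mpp=m\,(\sqrt{1-t^2+t^4}-t^2)$.

In this vacuum the matrix (\ref{fermions}) is block diagonal. The muon and the tau have masses $f_2v/\sqrt2$ and $f_3v/\sqrt2$. The $SU(2)_L$ charginos and the left-handed triplet higgsino have masses set by $m$, $\mu_L$ and the $SU(2)_L$ gaugino mass. The remaining block has rows $(\lambda_R^-,\Delta^-,e_1,H^-_{d2})$ and columns $(\lambda_R^+,e_1^c,\delta^+,H^+_{u1})$. Its first three rows annihilate $\psi$ and have singular values close to $m_{W_R}$, $m_{W_R}$ and $f_1\sigma_R$. The fourth row is of order $m$ and is a small perturbation if $m_{W_R},f_1\sigma_R\gg m$. The smallest singular value is then $|{\cal M}\psi|/|\psi|$ to leading order. With $c\simeq2tv_R^2$, $w\simeq4tm(1-t^2)v_R^2$ and $|\psi|\simeq2v_R^2\sigma_R$, it equals
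\[
\frac{t(2-t^2)}{\sqrt{1-t^2}}\,\frac{vm}{v_R}.
\]
We fix $v_R$ by equating this to $m_e$, which gives
\be
m_{W_R}=2\,\frac{g_R}{g_L}\,\frac{m_W}{m_e}\,\frac{t(2-t^2)}{\sqrt{1-t^2}}\;m .
\label{attained}
\ee
For the same parameters the square root in (\ref{main}) is $m\,(t^2+m^2/\mpp^2-1)^{1/2}$. The ratio of (\ref{attained}) to the bound is $0.80$ for $t=1/2$ and $0.95$ for $t=1/4$. It approaches one for $m_e/(f_1v)\ll t\ll1$, where both expressions are proportional to $2tm$. The coefficient in (\ref{main}) is therefore optimal. For instance, $g_R=g_L$, $m=2$ TeV and $t=1/2$ give $\mpp=1.3$ TeV and $m_{W_R}=6.4\times10^8$ GeV.

These minima are degenerate with the origin and have the usual flat Higgs direction of $\tan\beta=1$, so they are not meant as complete models. They show what charge and color conservation and the charged lepton masses can exclude. Experimental limits on R-parity violation can only restrict the parameters further. We also stress that $\mpp$ is a tree-level mass throughout. Our bound does not apply to the R-parity conserving vacua of \cite{abs,cm,loop}, in which the doubly charged scalar owes its mass to additional interactions or to loops.

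In conclusion, we have shown that the $W_R$ boson of the renormalizable SUSYLR model with spontaneously broken R-parity cannot be made arbitrarily heavy by choosing $\tan\alpha\simeq1$ and small Yukawa couplings. Stability in the doubly charged direction ties the sneutrino VEV to the $W_R$ mass through (\ref{sigmabound}), and tightens the relation (\ref{old}) to (\ref{cos}) for $\tan\alpha\le1$. The electron mass then leads to the optimal bound (\ref{main}), which is about $10^9$ GeV when the scalar and higgsino mass parameters are in the TeV range.

\end{document}
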